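# Minimal contagious sets in random regular graphs: the replica symmetric formula and its accuracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** In bootstrap percolation a vertex becomes active once $l$ of its neighbours are active, and a set is contagious if it eventually activates the whole graph. Guggiola and Semerjian used the non-rigorous cavity method to predict the minimal density $\theta_{\min}$ of contagious sets in random $d$-regular graphs. For all $2\le l\le d-2$ we reduce their replica symmetric solution to a single integral and prove that it is exactly the annealed free entropy. The density $\theta_0$ that it predicts is therefore a rigorous lower bound. When $q=d-l$ is fixed, or more generally $o(\ln d)$, we prove matching upper and lower bounds $\theta_{\min}-\theta_0=d^{-2+o(1)}$. In particular, for fixed $q\ge2$ the largest induced subgraph with no $(q+1)$-core has density $\frac2d[\ln d+(q-1)\ln(2\ln d)+2-q-\ln (q-1)!+o(1)]$. We also prove that a bounded activation time can be enforced at an arbitrarily small cost in density, which justifies exchanging the large size and large time limits.

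## I. Introduction

Threshold dynamics are among the simplest models for the spread of a disease, an opinion or a failure through a network. In bootstrap percolation [2] some vertices, the seeds, are initially active, and any other vertex becomes active for good when enough of its neighbours are. On a random regular graph with independently chosen seeds the outcome is well understood: complete activation occurs above a critical density [3]. Much less is known when the seeds are chosen optimally, as in viral marketing [4]. A smallest contagious set is then a very atypical initial condition, adapted to the particular graph.

Building on [5], Guggiola and Semerjian [1] studied this problem on random $d$-regular graphs with the cavity method. They imposed a time horizon $T$, solved the replica symmetric (RS) and one-step replica symmetry breaking (1RSB) equations, and let $T\to\infty$. This gave two very close predictions for the minimal density, both conjectured to be lower bounds. They also conjectured that the limit $T\to\infty$ commutes with the large size limit. Among the problems they left open is the large degree expansion at fixed $d-l\ge2$.

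Rigorous results are much coarser. Dreyer and Roberts [6] proved the lower bound $(2l-d)/(2l)$ for every regular graph. Bounds for fixed $l$ and large $d$ appear in [7], and upper bounds from a greedy algorithm in [8]. The thresholds $l=d$ and $l=d-1$ correspond to independent sets [9,10] and induced forests [11,12], and we do not treat them. For fixed $d-l\ge2$, comparison with independent sets and a count of edges give $1-\theta_{\min}=(2\ln d+O(\ln\ln d))/d$. We know of no sharper published estimate. Precise results on sparse induced subgraphs exist for dense binomial random graphs [13,14].

In this paper we derive the $T=\infty$ RS formula rigorously for all $2\le l\le d-2$. For $d-l=o(\ln d)$ we show that it gives $\theta_{\min}$ up to an error $d^{-2+o(1)}$, and that the exponent 2 cannot be improved.

Several ingredients come from earlier work.

- The exploration process is that of Janson and Luczak [15].
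- Large deviations of related explorations were studied in [16] and by Angel and Kolesnik [17]. The latter, in binomial graphs of diverging degree, also found optimal trajectories that stay on the verge of extinction, and deduced a lower bound on contagious sets.
- Combining a weak second moment bound with concentration is Frieze's idea [18].
- Discarding solutions with a large cluster follows [19], and our refinement of the first moment is in the spirit of [20].

Sec. II contains the definitions and the statements. The annealed computation occupies Sec. III, the large degree limit Sec. IV and the large time limit Sec. V. We conclude in Sec. VI. The comparison with the formulas of [1] and one technical estimate are given in two Appendices.

## II. Definitions and main results

### A. Definition of the problem

Let $G$ be a $d$-regular graph on $N$ vertices (the degree is written $k+1$ in [1]). At each time step, every vertex with at least $l$ edges to active vertices becomes active. We denote by $\theta_{\min}(G)$ the minimal density of a contagious set, and by $\theta_{\min}(G,T)$ the minimal density of a set that activates $G$ within $T$ steps. Except in Theorem 3 we assume
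$$l\ge2,\qquad q:=d-l\ge2 .$$
A set is contagious if and only if its complement induces a *$q$-degenerate* graph, that is, one with no non-empty subgraph of minimum degree larger than $q$. The partition function is
$$Z(\mu)=\sum_{I\text{ contagious}}e^{\mu|I|}.$$

We work in the configuration model, a uniform pairing of the $dN$ half-edges. The abbreviation w.h.p. means with probability tending to one as $N\to\infty$ at fixed $d$. Statements that hold w.h.p. transfer to the uniform simple $d$-regular graph [21]. We write $H$ for the binary entropy function.

### B. Reminder on random initial conditions

Define
$$\beta(x)=\mathbb P[\mathrm{Bin}(d-1,x)\ge l],\qquad \beta'(x)=l\binom{d-1}{l}x^{l-1}(1-x)^{q-1}.$$
The function $\beta'$ vanishes at $0$ and $1$ and is unimodal, with mode $(l-1)/(d-2)$. Its average over $[x,1]$ is therefore maximal at a unique point $x_r>0$, to the left of the mode, and
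$$\beta'(x_r)=\frac{1-\beta(x_r)}{1-x_r}=\max_{0\le x<1}\frac{1-\beta(x)}{1-x}.\tag{1}$$
The critical density for independent seeds is $\theta_r=1-1/\beta'(x_r)$ [3].

### C. Main results

For $0<x<x_r$ and $\xi\in[0,1]$, let $\bar\xi$ be the point of $[x,x_r]$ closest to $\xi$, and set
$$U(\xi)=\beta'(\bar\xi)^{-1/(d-2)},\qquad D=\int_0^1U(\xi)^2\,d\xi .$$
We define four functions of $x$:
$$\mu=\ln\big(x\beta'(x)-\beta(x)\big),\quad \phi=-\frac{d-2}{2}\ln D,\quad \theta=\frac{e^\mu U(0)^d}{D},\quad s=\phi-\mu\theta.\tag{2}$$
As $x$ goes from $0$ to $x_r$, $\mu$ increases from $-\infty$ to $\ln\frac{\theta_r}{1-\theta_r}$. This covers the whole regime in which independent seeds are subcritical. Finally let
$$\theta_0=\sup_{x:\ \mu<0}\ \phi/\mu .$$
Appendix A shows that (2) is the $T\to\infty$ RS solution of [1], and that $\theta_0$ is the number called $\theta_{\min,0}(d-1,l)$ there.

**Theorem 1.** *For all $2\le l\le d-2$ and $0<x<x_r$,*
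$$\lim_{N\to\infty}\frac1N\ln\mathbb E Z(\mu)=\phi .$$
*Moreover $\theta_{\min}(G)\ge\theta_0-o(1)$ w.h.p. If the supremum defining $\theta_0$ is attained, at $\mu=\mu_0$, then w.h.p.*
$$\theta_{\min}(G)\ge\theta_0+(1-\theta_0)\frac{\ln(1+e^{\mu_0})}{\ln(1+e^{-\mu_0})}-o(1).\tag{3}$$

For instance, when $d=4$ and $l=2$,
$$x_r=\tfrac14,\qquad e^\mu=3x^2-4x^3,\qquad 6D=4+\frac1{1-x}+\ln\frac{1-x}{3x}.$$
Taking $x=10^{-3}$ gives $\theta_{\min}>0.04628$. The bound of [6] is zero in this case, and the RS value listed in [1] is $0.046283$.

**Theorem 2.** *Let $2\le q=q(d)=o(\ln d)$ and $\varepsilon>0$. For all sufficiently large $d$, w.h.p.*
$$d^{-2-\varepsilon}\le\theta_{\min}(G)-\theta_0\le d^{-2+\varepsilon}.\tag{4}$$
*If $q$ is fixed, then $\theta_0$, and hence w.h.p. $\theta_{\min}(G)$, equals*
$$1-\frac2d\Big[\ln d+(q-1)\ln(2\ln d)+2-q-\ln (q-1)!\Big]+O\Big(\frac{\ln\ln d}{d\ln d}\Big).\tag{5}$$

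Setting $q=1$ formally in (5) returns the terms $1-2\ln d/d-2/d$ conjectured in [1] for decycling sets.

**Theorem 3.** *For all $d\ge3$, $1\le l\le d$ and $\varepsilon>0$ there is a $T$ such that w.h.p. $\theta_{\min}(G,T)\le\theta_{\min}(G)+\varepsilon$.*

Thus $\limsup_N\mathbb E[\theta_{\min}(G,T)-\theta_{\min}(G)]\to0$ as $T\to\infty$. This gives the exchange of limits conjectured in [1], in a form that does not presuppose that the large $N$ limits exist.

## III. Annealed treatment of the problem

### A. Elementary properties of the formula

Fix $x\in(0,x_r)$ and write $U_0=U(0)$, $U_1=U(1)$. We call $[x,x_r]$ the *window*. We have $U^d\beta'(\xi)=U^2\beta'(\xi)/\beta'(\bar\xi)$. Splitting the integral at $x$ and $x_r$ and using (1) gives
$$F:=\int_0^1U^d\beta'\,d\xi=D-U_0^2\Big(x-\frac{\beta(x)}{\beta'(x)}\Big)=D-e^\mu U_0^d=(1-\theta)D .\tag{6}$$
In particular $0<\theta<1$. Differentiating (2) gives $d\phi/dx=x\beta''(x)U_0^d/D$ and $d\mu/dx=x\beta''(x)e^{-\mu}$. Hence
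$$d\phi=\theta\,d\mu,\qquad ds=-\mu\,d\theta.\tag{7}$$

Put $V=\xi U$ and $Y=(1-\xi)U$. The variable $V$ increases with $\xi$ from $0$ to $U_1$; in the window this holds because $V^{d-2}$ is proportional to $(\xi/(1-\xi))^{q-1}$. From now on we regard $U$ and $Y=U-V$ as functions of $V$. A prime denotes $d/dV$, except on $\beta$. Then $U'$ is bounded, non-positive, and zero outside the window. Define
$$C=l\binom{d-1}{l}V^{l-1}Y^{q-1}=\frac{\beta'(\xi)}{\beta'(\bar\xi)}.$$
Insert $dV=U\,d\xi+\xi\,dU$ in the integrals below and integrate by parts, using $\frac{d}{d\xi}[\xi(1-\xi)\beta']=(l-d\cdot\xi)\beta'$ for the second one. This yields
$$2\int_0^{U_1}Y\,dV=D,\qquad \frac dq\int_0^{U_1}CY\,dV=F.\tag{8}$$

### B. A supermartingale for the exploration

Fix a non-empty seed set $I$ and reveal the pairing in continuous time, as in [15]. One unpaired half-edge of an active vertex is *pending*. Every other unpaired half-edge rings at rate 1, and the first to ring is paired with the pending one. A ring at an inactive vertex is a *hit*, and a vertex becomes active at its $l$-th hit.

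After each ring a new pending half-edge is chosen among the unpaired half-edges of active vertices, those of seeds having priority. If there is none the process stops. The active set is then the final state of the dynamics.

Let $a_t$ be the number of unpaired half-edges of active vertices other than the pending one, with $a_t=-1$ at the stop. It changes by $-2$ when one of these half-edges rings, by $q-1$ at an $l$-th hit, and by $-1$ at any other hit.

We relate $t\in[0,\infty)$ to $V\in[0,U_1)$, and define a function $z(t)$, by
$$e^{-2t}=\frac2D\int_V^{U_1}Y(v)\,dv,\qquad z=\frac{Ye^t}{\sqrt D}.$$
Beyond the window $Y=U_1-V$, so $z=1$ after a finite time $t_r$. Differentiation gives
$$\dot V=\frac Y{z^2}=\frac{\sqrt D\,e^{-t}}{z},\qquad \frac{\dot z}{z}+\frac1{z^2}-1=\frac{U'}{z^2}.\tag{9}$$

Set $f_l=z^q$. For $j<l$ let $f_j$ solve $\dot f_j+(d-j)(f_{j+1}/z-f_j)=0$, with $f_j=1$ for $t\ge t_r$. These are backward equations for the successive hits of one vertex, so the $f_j$ are positive and
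$$f_0(0)=\mathbb E\Big[z(t_l)^q\prod_{i\le l}z(t_i)^{-1}\Big].$$
Here $t_1<\dots<t_l$ are the smallest $l$ of $d$ independent exponential variables, with joint density $\frac{d!}{q!}e^{-t_1-\dots-t_l-qt_l}$. Changing variables with (9) and using (8),
$$f_0(0)=D^{-d/2}\,\frac{d!}{q!}\int_{V_1<\dots<V_l}Y(V_l)^q\,dV_1\cdots dV_l=D^{-d/2}F.\tag{10}$$

Let $j_v$ be the current number of hits of $v$, and consider, up to the stop,
$$W_t=z(t)^{a_t}\prod_{v\text{ inactive}}f_{j_v}(t).$$
In the drift of $W_t$, the contributions of the hits cancel against those of the $\dot f_j$. By (9) the remainder is $W_ta_tU'/z^2\le0$. So $W$ is a positive supermartingale, and
$$W_0=z(0)^{-1}\,U_0^{d|I|}F^{N-|I|}D^{-dN/2}.\tag{11}$$

If $I$ is contagious, there are two possibilities. Either the process reaches $t_r$, where $W=1$, or it stops earlier with no inactive vertex, and then $W=1/z$. Optional stopping gives $\mathbb P[I\text{ contagious}]\le W_0\max z$. We sum over $I$ and use (6):
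$$\mathbb EZ(\mu)\le O(1)\,(e^\mu U_0^d+F)^ND^{-dN/2}=O(1)\,e^{N\phi}.\tag{12}$$

### C. The tilted dynamics

We prove the matching lower bound in a stronger form, needed in Sec. IV. Let $X_\Delta(m)$ be the number of sets of $m$ vertices that induce a $q$-degenerate graph of maximum degree at most $\Delta$.

**Lemma 4.** *Let $\Delta>q$ be an integer, and put*
$$A_0=U_0\Big(x-\frac{\beta(x)}{\beta'(x)}\Big),\qquad p=\mathbb P\big[\mathrm{Bin}(l-1,\,1-A_0/U_1)\ge\Delta-q\big].$$
*There is a sequence $m=m(N)$ with $m/N\to(1-\theta)(1-p)$ such that*
$$\liminf_{N\to\infty}\frac1N\ln\mathbb EX_\Delta(m)\ge s-H\big((1-\theta)p\big).$$

*Proof.* **Change of measure.** The stopped process
$$\frac{W_t}{W_0}\exp\Big(\int_0^ta_\tau|U'|z^{-2}d\tau\Big)\tag{13}$$
is a martingale of mean one. It is the density of a law $\tilde{\mathbb P}$ under which each jump rate is multiplied by the factor by which that jump changes $W$.

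Use $V$ as the time variable. Under $\tilde{\mathbb P}$ the half-edges counted by $a$ ring at rate $1/Y$. The non-seed vertices evolve independently, and we let them continue to do so after a possible stop. Their hit times have a density proportional to the integrand in (10). So the activation time has density $\frac{d}{qF}CY$, and given its value $V$, the $l-1$ earlier hits are independent and uniform on $[0,V]$.

**Mean evolution.** Suppose first that there are $(1-\theta)N$ non-seed vertices, and let $\kappa=d/D$. The mean rates of activations and of hits, divided by $N$, are
$$\pi=\frac{\kappa CY}{q},\qquad r(V)=\pi(V)+(l-1)\int_V^{U_1}\frac{\pi(v)}{v}\,dv .$$
Introduce $A(V)=\int_V^{U_1}(1-C(v))\,dv$. It behaves as follows.

- Beyond the window, $A=U_1[1-\xi-(1-\beta(\xi))/\beta'(x_r)]$. By (1) this is non-negative and vanishes at $\xi=x_r$.
- In the window $C=1$, so $A=0$.
- Before the window $C\le1$, so $A\ge0$. Also $A(0)=A_0<xU_0$.

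In particular $AU'=0$ and $(C-1)U'=0$ everywhere.

We have $r'=q\pi Y'/Y=\kappa CY'$. This equals $\kappa(Y-A)'$, because the difference is $\kappa(C-1)U'$. Both $r$ and $Y-A$ vanish at $U_1$, hence $r=\kappa(Y-A)$.

Let $b$ count the half-edges of seeds among those counted by $a$. The mean drift equations for $a/N$ and, while $b>0$, for $b/N$ are
$$\bar a'=-\frac{2\bar a}{Y}-r+q\pi,\qquad \bar b'=-r-\frac{\bar a}{Y}-\frac{\bar b}{Y},\tag{14}$$
with $\bar a(0)=\bar b(0)=d\cdot\theta=\kappa U_0A_0$. Substitution shows that the solutions are
$$\bar a=\kappa YA,\qquad \bar b=\kappa Y(A_0-V)\quad\text{for }V\le A_0 .$$

**Staying away from extinction.** Now fix a small $\eta>0$ and take a set $S$ of $\lfloor(1-\eta)(1-\theta)N\rfloor$ non-seed vertices. By linearity the solution becomes
$$\bar a_\eta=(1-\eta)\kappa YA+\eta d\,\exp\Big(-2\int_0^V\frac{dv}{Y(v)}\Big).$$
It is positive on $[0,U_1)$, and at most $\eta d$ in the window.

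Fix $V_-<A_0$, and $V_+<U_1$ beyond the window. On $[0,V_+]$ all rates are bounded. The numbers of hits and of activations are sums of independent contributions, so they obey a uniform law of large numbers. The compensated number of rings of active half-edges is a martingale of variance $O(N)$. Doob's inequality and Gronwall's lemma, applied to the linear equations (14), show that $a/N\to\bar a_\eta$ uniformly on $[0,V_+]$, in probability. The same argument applies to $b/N$ on $[0,V_-]$, where its limit is positive for small $\eta$.

Hence the following event $\mathcal E$ has $\tilde{\mathbb P}$-probability tending to one:

- the process runs until $V_+$;
- $a\le2\eta dN$ throughout the window;
- all hits before $V_-$ come from seeds;
- the number of vertices inactive at $V_+$, and the number with more than $\Delta-q$ hits in $(V_-,V_+]$, are within $\eta N$ of their means for the independent evolution.

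Since $W=1$ at $V_+$, (13) gives $\mathbb P[\mathcal E]\ge W_0e^{-O(\eta)N}$. By (2), (6) and (11),
$$\frac1N\ln\Big[\binom N{|S|}W_0\Big]\to H(\theta)+\theta\ln U_0^d+(1-\theta)\ln F-\frac d2\ln D=s$$
as $N\to\infty$ and then $\eta\to0$.

**Pruning.** On $\mathcal E$, delete from $S$ the vertices of the two kinds counted in the last item. The remainder is $q$-degenerate, since its complement is contagious. Each remaining vertex has at most $\Delta$ edges inside $S$: at most $\Delta-q$ from hits after $V_-$, and at most $q$ from half-edges that were not hits.

Let $\eta\to0$, $V_-\to A_0$ and $V_+\to U_1$, slowly enough with $N$. The number of deleted vertices is then at most a deterministic $n=((1-\theta)p+o(1))N$, and we may delete exactly $n$. Each resulting set comes from at most $\binom Nn$ sets $S$. The lemma follows. ∎

### D. Consequences for the minimal density

For $\Delta=d$ we have $p=0$, and Lemma 4 gives $\mathbb EZ(\mu)\ge e^{N(s+\mu\theta-o(1))}$. With (12) this proves the first statement of Theorem 1. It also shows that $\phi$ is convex in $\mu$, so by (7) $\theta$ is non-decreasing in $x$.

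Every superset of a contagious set is contagious. Therefore
$$Z(\mu)\ge e^{\mu\theta_{\min}N}(1+e^\mu)^{(1-\theta_{\min})N}.$$
By (12) and Markov's inequality, $Z(\mu)\le Ne^{N\phi}$ w.h.p. So for each $x$, w.h.p.
$$\theta_{\min}(G)\ge\frac{\ln(1+e^\mu)-\phi}{\ln(1+e^{-\mu})}-o(1).$$
For $\mu<0$ the fraction equals
$$\frac\phi\mu+\Big(1-\frac\phi\mu\Big)\frac{\ln(1+e^\mu)}{\ln(1+e^{-\mu})},$$
and $\phi/\mu\le1$ because $Z\ge e^{\mu N}$. This completes the proof of Theorem 1.

## IV. The large degree limit

We now prove Theorem 2. Throughout this section $2\le q=o(\ln d)$. The symbol $o(\cdot)$ refers to $d\to\infty$, and $N$ is taken large for each $d$.

### A. Expansion of the formula

Write $x=1-y/d$ with $\ln d\le y\le4\ln d$, and $x_r=1-y_r/d$. Uniformly for $0<w\le4\ln d$,
$$\ln\beta'(1-w/d)=\ln d-w+\ln\frac{w^{q-1}}{(q-1)!}+O\Big(\frac{\ln^2d}{d}\Big).\tag{15}$$

We first locate $y_r$. As $x_r$ lies to the left of the mode, $y_r>q-1$. At the point $1-q/(d-1)$ we have $1-\beta\ge1/2$, because a binomial variable with integer mean has that mean as a median. By (1), $1/(1-x_r)\ge\beta'(x_r)\ge(d-1)/(2q)$, so $y_r\le3q$. In particular $x<x_r$.

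For $q-1\le w\le4\ln d$ the third term of (15) is non-negative and $o(\ln d)$. Thus
$$\ln\beta'(\bar\xi)=\ln d-w+o(\ln d)\qquad\text{for }\xi=1-w/d,\quad 0\le w\le y.\tag{16}$$

The term of index $l$ in the binomial tail $\beta(x)$ equals $x\beta'(x)/l$, and the successive terms decrease by factors $O(q/y)$. Consequently
$$c:=y+d\,\frac{\beta(x)}{\beta'(x)}=y+1+O(q/y).$$
Let
$$J=d\int_x^1\ln\frac{\beta'(\bar\xi)}{\beta'(x)}\,d\xi .$$
The integrand is $O(\ln d)$, so expanding $U^2/U_0^2$ gives
$$\frac{D}{U_0^2}=1-\frac{2J}{d(d-2)}+O\Big(\frac{\ln^3d}{d^3}\Big).$$
Inserting this in (2),
$$\phi=\ln\beta'(x)+\frac Jd+O\Big(\frac{\ln^3d}{d^2}\Big),\qquad \mu=\ln\beta'(x)+\ln\Big(1-\frac cd\Big),$$
and
$$d\cdot(1-\theta)=c+O\Big(\frac{\ln^2d}{d}\Big),\qquad d\cdot s=c\,\big(1+\ln\beta'(x)\big)+J+O\Big(\frac{\ln^3d}{d}\Big).\tag{17}$$

By (16), $J=y^2/2+o(\ln^2d)$ and $d\cdot s=y\ln d-y^2/2+o(\ln^2d)$. So $s$ vanishes at some $x_0$ with $y=(2+o(1))\ln d$, where the chemical potential is $\mu_0=-(1+o(1))\ln d$.

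By convexity and (7), $\phi\ge\mu\,\theta(x_0)$ for all $x$, with equality at $x_0$. The supremum defining $\theta_0$ is therefore attained at $x_0$, and
$$\theta_0=\theta(x_0)=1-(2+o(1))\frac{\ln d}{d}.$$
The correction term in (3) is then $d^{-2+o(1)}$. This proves the lower bound in (4).

If $q$ is fixed, then $y_r=O(1)$ and (15) gives $J=y^2/2-(q-1)y+O(1)$. Since $y=c-1+O(1/c)$, equation (17) becomes
$$d\cdot s=c\Big[\ln d-\frac c2+(q-1)\ln c+2-q-\ln(q-1)!\Big]+O(1).$$
Setting $s=0$ and iterating once from $c\sim2\ln d$ yields the expression (5) for $\theta_0$. It remains to prove the upper bound in (4).

### B. Contagious sets whose complement has small degrees

Fix $0<\varepsilon<1/4$. Choose constants $\gamma,\delta\in(0,1)$ such that
$$2\gamma\ln(e/\gamma)<\varepsilon,\qquad (5e\delta/\gamma)^{\gamma/2}\le e^{-6},$$
and set $\Delta=\lfloor\gamma\ln d\rfloor$.

By (17) and continuity there is $x_1>x_0$, also with $y=(2+o(1))\ln d$, such that $\theta(x_1)=\theta_0+d^{-2+2\varepsilon}$. Between $x_0$ and $x_1$ we have $\mu=-(1+o(1))\ln d$, so (7) gives
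$$s(x_1)=(1+o(1))\,d^{-2+2\varepsilon}\ln d .$$

We apply Lemma 4 at $x_1$. By (16),
$$1-\frac{A_0}{U_1}\le\ln\frac{U_1}{A_0}=-\ln\Big(1-\frac cd\Big)-\frac1{d-2}\ln\frac{\beta'(x_r)}{\beta'(x_1)}=o\Big(\frac{\ln d}{d}\Big).$$
The binomial variable defining $p$ thus has mean $o(\ln d)$, whereas $\Delta-q\sim\gamma\ln d$. Chernoff's bound gives $p\le d^{-3}$.

We obtain $m=\alpha N$ such that $X:=X_\Delta(m)$ satisfies
$$\alpha\ge1-\theta_0-2d^{-2+2\varepsilon},\qquad \alpha d=(2+o(1))\ln d,\qquad \mathbb EX\ge\exp(Nd^{-2+2\varepsilon}).\tag{18}$$
We call the sets counted by $X$ *good*, and write $L=dN$ for the number of half-edges.

### C. The second moment

**Distant pairs.** Appendix B proves that for two $m$-sets with $|S\cap S'|=j$,
$$\mathbb P[S,S'\text{ good}]\le\mathbb P[S\text{ good}]^2\exp\Big(\frac{dj^2}{2N}+O(jd\alpha^2+L\alpha^4)\Big),\tag{19}$$
with an absolute implied constant.

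For a given $S$, the fraction of $m$-sets $S'$ with overlap $j=\rho m$ is at most $\binom mj\alpha^j\le(e\alpha/\rho)^j$. If $\rho\le e^3\alpha$, the exponent in (19) is $O(L\alpha^4)$. If $e^3\alpha\le\rho\le1-\delta$, overlap $j$ contributes to $\mathbb E X^2/(\mathbb EX)^2$ at most
$$\exp\Big(j\Big[\ln\frac{e\alpha}\rho+\frac{\alpha d\rho}{2}+O(d\alpha^2)\Big]+O(L\alpha^4)\Big).$$
The sum of the first two terms in the bracket is convex in $\rho$. It equals $-2+o(1)$ at one end of the interval and $-(\delta+o(1))\ln d$ at the other. As $d\alpha^2=o(1)$, the bracket is negative throughout. Hence
$$\mathbb E\,\#\{(S,S')\text{ good}:\ |S\setminus S'|\ge\delta m\}\le(\mathbb EX)^2e^{O(L\alpha^4)}.\tag{20}$$

**Close pairs.** Call a good set $S$ *tame* if at most $\exp(Nd^{-2+2\varepsilon})$ good sets $S'$ satisfy $|S\setminus S'|<\delta m$. We show that a good set is tame with conditional probability at least $1/2$.

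Condition on the pairs inside $S$. There are at least $(d-2q)m$ other half-edges in $S$, and their partners form a uniform injection into the $L-dm$ half-edges outside $S$. The edge counts below are thus hypergeometric and satisfy Chernoff's bounds [22]. Put $n_0=Nd^{-2+\varepsilon}$.

(i) Call an outside vertex *poor* if it has at most $2\Delta$ edges to $S$. Its mean number of such edges is $(2+o(1))\ln d$, so it is poor with probability at most $d^{-2+2\gamma\ln(e/\gamma)+o(1)}$. By Markov's inequality, with probability at least $3/4$ there are at most $n_0$ poor vertices.

(ii) Let $2n_0\le n\le\delta m$. Take $B\subset S$ of size $n$, and $B'$ outside $S$ of size $\lceil n/2\rceil$. The mean number of edges between them is at most
$$\frac{2dn|B'|}{N}\le\frac{5\delta}{\gamma}\,\Delta|B'| .$$
There are therefore $\Delta|B'|$ or more such edges with probability at most $(5e\delta/\gamma)^{\Delta n/2}\le d^{-5n}$. The number of choices of $(B,B')$ is at most $(eN/n)^{2n}\le d^{4n}$. So w.h.p., for all such $n$, no pair $(B,B')$ is joined by $\Delta|B'|$ edges.

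Suppose the conclusions of (i) and (ii) hold. Let $S'$ be good, with $n=|S\setminus S'|<\delta m$. A vertex of $S'\setminus S$ has at most $\Delta$ edges to $S\cap S'$. Unless it is poor, it then has more than $\Delta$ edges to $S\setminus S'$. If $n\ge2n_0$, at least half of $S'\setminus S$ is not poor, which contradicts (ii). Hence $n<2n_0$. This leaves only $e^{O(n_0\ln d)}$ possibilities for $S'$, so $S$ is tame.

**Conclusion.** Let $X'$ count the tame sets. We have shown $\mathbb EX'\ge\mathbb EX/2$. By tameness and (18), close pairs contribute at most $(\mathbb EX)^2$ to $\mathbb E[X'^2]$. With (20) and the Cauchy–Schwarz inequality,
$$\mathbb P[X>0]\ge e^{-O(L\alpha^4)}.\tag{21}$$

### D. Concentration

Let $f$ be the size of a largest $q$-degenerate induced subgraph, capped at $m$. The usual martingale bound has variance parameter of order $L$, which is too large for our purpose. We show that $L\alpha^2$ suffices for the upper tail.

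Generate the pairing by listing the half-edges in uniform random order and pairing positions $2i-1$ and $2i$. The modified logarithmic Sobolev inequality for random transpositions [23] states that, for an absolute constant $K$ and every function $g$ of a uniform permutation of $L$ objects,
$$\mathrm{Ent}(e^g):=\mathbb E[ge^g]-\mathbb E[e^g]\ln\mathbb E[e^g]\le\frac KL\sum_\tau\mathbb E\big[(e^g-e^{g^\tau})(g-g^\tau)\big].$$
Here $\tau$ runs over the transpositions, and $g^\tau$ is the value of $g$ after applying $\tau$.

Fix a pairing and a $q$-degenerate set $S$ of size $f$. A transposition creates at most two new edges, so $f-f^\tau\le2$. It can decrease $f$ only if a new edge joins two half-edges of $S$, and at most $(dm)^2=\alpha^2L^2$ transpositions create such an edge. Thus
$$\sum_\tau(f-f^\tau)_+^2\le4\alpha^2L^2 .$$

We take $g=\lambda f$ with $\lambda>0$. Using the symmetry between $f$ and $f^\tau$, and the bound $(e^u-e^v)(u-v)\le e^u(u-v)^2$ for $u\ge v$, we get
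$$\mathrm{Ent}(e^{\lambda f})\le8K\lambda^2L\alpha^2\,\mathbb Ee^{\lambda f}.$$
This says that $\lambda^{-1}\ln\mathbb Ee^{\lambda f}$ has derivative at most $8KL\alpha^2$. Integrating (Herbst's argument) and applying Markov's inequality gives
$$\mathbb P[f\ge\mathbb Ef+t]\le\exp\Big(-\frac{t^2}{32KL\alpha^2}\Big).$$

Since $X>0$ implies $f=m$, comparison with (21) yields
$$m-\mathbb Ef=O(L\alpha^3)=O(Nd^{-2}\ln^3d).$$
The ordinary martingale inequality for switchings [21] gives $f\ge\mathbb Ef-N^{2/3}$ w.h.p. By (18), w.h.p. $\theta_{\min}(G)\le\theta_0+d^{-2+3\varepsilon}$. As $\varepsilon$ is arbitrary, Theorem 2 is proved.

## V. The large $T$ limit

We prove Theorem 3 by applying the fragmentation argument of Janson and Thomason [24] to slices of the activation order. Fix an integer $K\ge3/\varepsilon$. We use two facts from [24] (the proof of Theorem 1, and Lemma 2):

- There is $\delta>0$ such that w.h.p. every set of $n\le\delta N$ vertices spans at most $(1+1/K)n$ edges.
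- Any forest can be cut into components of at most $K$ vertices by deleting at most a fraction $1/K$ of its vertices.

Take a minimum contagious set and list the other vertices in order of activation. Cut the list into at most $\lceil2/\delta\rceil$ consecutive blocks of at most $\delta N$ vertices each.

Consider a component with $n>K$ vertices of the graph induced by one block. It has at most $n/K+1\le2n/K$ independent cycles. Deleting at most $3n/K$ of its vertices therefore leaves pieces of size at most $K$. We do this in every block and add the deleted vertices, at most $\varepsilon N$ in total, to the seeds.

Suppose all blocks before a given one are active. In each remaining component of this block, the earliest inactive vertex has all its earlier neighbours active, so it activates at the next step. The whole block is thus active after $K$ more steps, and $T=K\lceil2/\delta\rceil$ suffices. ∎

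## VI. Conclusions and perspectives

The $T=\infty$ RS solution of [1] is exactly the annealed free entropy, and it gives a rigorous lower bound on $\theta_{\min}$ for every $2\le l\le d-2$. That bound is strict whenever the RS entropy vanishes at a finite chemical potential. For $d-l=o(\ln d)$ its error is $d^{-2+o(1)}$.

Several questions are not settled here. We do not decide whether the 1RSB value of [1] is exact at large degree; this would require a description of the clusters rather than a bound on their size. We do not determine $\theta_{\min}$ at any small degree, nor prove that it converges as $N\to\infty$. Finally, the bound (19) ignores the edges that two overlapping sets must share, and a finer estimate is needed once $d-l$ is of order $\ln d$.

## Appendix A: Correspondence with the cavity formulas

The $T\to\infty$ RS solution for $l<k=d-1$ (Sec. IV B 2 and Appendix B of [1]) depends on a parameter $\lambda$. In our notation it is built from the functions
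$$\mathsf C(u,v)=\lambda u^{d-2}\beta'(v/u),\qquad \mathsf S(u,v)=\lambda u^{d-1}\beta(v/u).$$
The solution follows the curve $\mathsf C=1$. It starts at the point $(u_*,v_*)$ with smallest $v_*$ such that $v_*=1+\mathsf S(u_*,v_*)$. It ends at $(\hat u,x_r\hat u)$, where $\lambda\hat u^{d-2}=1-\theta_r$. With integrals taken along this curve,
$$F_{\rm edge}=\frac1{u_*}\Big[\hat u^2+2\int_{\hat u}^{u_*}v\,du\Big],\qquad F_{\rm site}=\frac{\lambda}{u_*}\Big[\hat u^d+d\int_{\hat u}^{u_*}u^{d-1}\beta(v/u)\,du\Big].$$
The chemical potential, density and free entropy of [1] are respectively
$$-\ln(\lambda u_*^{d-1}),\qquad \frac1{1+F_{\rm site}},\qquad -\ln(\lambda u_*^{d-1})+\ln(1+F_{\rm site})-\frac d2\ln\frac{F_{\rm edge}}{u_*}.$$

Parametrize by $x=v_*/u_*$. The two equations for $(u_*,v_*)$ give $\lambda=A_0^{d-2}$, and the curve is $(u,v)=(U,V)/A_0$ with $\xi$ in the window. Integration by parts turns the two brackets into $D/A_0^2$ and $F/A_0^d$.

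Since $U_0A_0=\theta D$, we get $F_{\rm edge}=1+F_{\rm site}=1/\theta$. Also $\lambda u_*^{d-1}=U_0^{d-1}/A_0=e^{-\mu}$. The three displayed quantities are therefore the $\mu$, $\theta$ and $\phi$ of (2).

Finally, $\frac{d}{d\mu}(\phi/\mu)=-s/\mu^2$, and $s$ is non-decreasing for $\mu<0$. So $\theta_0$ is the density at which $s$ vanishes, or the limit of $\theta$ as $\mu\to-\infty$ if $s$ stays positive. This is how $\theta_{\min,0}$ is obtained in [1].

## Appendix B: Proof of the correlation bound (19)

We write $\mathcal R$ for any quantity that is $O(L\alpha^4)$ with an absolute constant. Let
$$g(u)=\frac{u^2}{2L}+\frac{u^3}{2L^2}.$$
Its derivative lies in $[0,3\alpha/2]$ for $0\le u\le\alpha L=dm$.

A uniform pairing of $n$ points has no pair inside a given set of $u\le n/4$ points with probability
$$Q(n,u)=\prod_{i=0}^{u-1}\frac{n-u-i}{n-1-2i}=\exp\Big(-\frac{u^2}{2n}-\frac{u^3}{2n^2}+O\big(1+u^4/n^3\big)\Big).\tag{B1}$$
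Also, any $n\le2\alpha^2L$ disjoint pairs of half-edges are all present with probability $L^{-n}e^{\mathcal R}$.

### 1. One set

Call a partial pairing $M$ of the half-edges of $S$ *admissible* if it defines a $q$-degenerate graph of maximum degree at most $\Delta$. Then $|M|\le qm\le\alpha^2L$. By (B1), the pairs inside $S$ are exactly $M$ with probability $w(M)e^{\mathcal R}$, where
$$w(M)=L^{-|M|}e^{-g(dm-2|M|)}.$$
So $\mathbb P[S\text{ good}]=\Omega e^{\mathcal R}$, where $\Omega$ is the sum of $w(M)$ over admissible $M$.

Deleting a pair preserves admissibility and multiplies $w$ by at least $Le^{-3\alpha}$. For any fixed set of pairs $M_0$ the map $M\mapsto M\setminus M_0$ is injective, so
$$\sum_{M\supseteq M_0}w(M)\le(e^{3\alpha}/L)^{|M_0|}\,\Omega.\tag{B2}$$

### 2. Two sets

Let $M$ and $M'$ be admissible on $S$ and $S'$. They can occur together only if they have the same set $M_0$ of pairs inside $S\cap S'$ and share no other half-edge. Note that $|M_0|\le\Delta j$.

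Condition on the presence of $M\cup M'$. This leaves $L'=L(1-O(\alpha^2))$ half-edges. Let $\Gamma$ and $\Gamma'$ be those remaining in $S$ and in $S'$. Their sizes $u,u'$ and the size $h$ of their intersection satisfy
$$u\ge dm-2|M|-\Delta j,\qquad u'\ge dm-2|M'|-\Delta j,\qquad h\le dj .$$
Put $v=u'-h$. We bound the probability $P$ that there is no pair inside $\Gamma$ and none inside $\Gamma'$, in three steps.

First, there is no pair inside $\Gamma$ with probability $Q(L',u)=e^{-g(u)+\mathcal R}$. Given this, the partners of $\Gamma$ form a uniform injection into its complement.

Second, the partners of $\Gamma\cap\Gamma'$ must avoid $\Gamma'\setminus\Gamma$. This has probability at most $e^{-hv/L}$.

Third, given these two events, let $\nu$ be the number of points of $\Gamma'\setminus\Gamma$ that are already paired. It is hypergeometric, with mean at most $(1+O(\alpha))uv/L$. The other $v-\nu$ points contain no pair with probability $Q(L'-2u,v-\nu)$. In (B1) we use
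$$\frac1{L'-2u}\ge\frac1L\Big(1+\frac{2u}L\Big),\qquad (v-\nu)^2\ge v^2-2v\nu,\qquad (v-\nu)^3\ge v^3-3v^2\nu .$$
This gives
$$\ln Q(L'-2u,v-\nu)\le-g(v)-\frac{uv^2}{L^2}+\lambda\nu+\mathcal R,\qquad 0\le\lambda=\frac vL+O(\alpha^2),$$
where $\lambda$ does not depend on $\nu$. By comparison with a binomial variable [22],
$$\ln\mathbb Ee^{\lambda\nu}\le(e^\lambda-1)\,\mathbb E\nu\le\frac{uv^2}{L^2}+\mathcal R .$$

The two terms $uv^2/L^2$ cancel. Collecting the three steps,
$$\ln P\le-g(u)-g(v)-\frac{hv}L+\mathcal R\le-g(u)-g(u')+\frac{h^2}{2L}+\frac32h\alpha^2+\mathcal R .$$

Replacing $u$ and $u'$ by $dm-2|M|$ and $dm-2|M'|$ costs $O(\alpha\Delta j)$. This is $O(jd\alpha^2)$, because $\Delta\le\alpha d$. So the pairs inside $S$ and $S'$ are exactly $M$ and $M'$ with probability at most
$$w(M)\,w(M')\,L^{|M_0|}\exp\Big(\frac{dj^2}{2N}+O(jd\alpha^2)+\mathcal R\Big).$$

For fixed $M$ the set $M_0$ is determined. We sum over $M'\supseteq M_0$ using (B2). This cancels $L^{|M_0|}$, at the price of a factor $e^{3\alpha\Delta j}=e^{O(jd\alpha^2)}$. Summing over $M$ gives (19). ∎
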